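\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Ham}{{\rm Ham}}
\newcommand{\Spec}{{\rm Spec}\,}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Vortex spectral invariants from a single curvature inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wu and Xu that the vortex Floer homology of a Hamiltonian $G$-manifold $M$ defines spectral invariants on $M/\!/G$. The area form in the vortex equation acts as a penalty for leaving the zero level of the moment map. This gives one inequality, involving only the curvature of a Hamiltonian connection on the quotient, of which all the geometric axioms are special cases. It also shows that the identity element is normalized.
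\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Spectral invariants convert the action filtration of a Floer complex into numerical invariants of Hamiltonian isotopies. They originate in Viterbo's work on generating functions \cite{Viterbo}, were brought into Floer theory by Schwarz \cite{Schwarz} and Oh \cite{Oh}, and underlie the quasi-states of Entov and Polterovich \cite{EP}. To a homology class $a$ and a Hamiltonian $H$ one assigns the lowest action level $c(a,H)$ at which $a$ can be represented.

When the manifold is a symplectic quotient $\ov M=\mu^{-1}(0)/G$, one can use the \emph{vortex Floer homology} $VHF(M)$, proposed by Cieliebak, Gaio and Salamon \cite{CGS} and constructed by Xu \cite{Xu}. It needs no virtual technique, whatever holomorphic spheres $\ov M$ contains. Its spectral theory is due to Wu and Xu, and was later used by Bai and Xu \cite{BX} in their work on the Hofer--Zehnder conjecture. Our purpose is to give a simpler proof of its basic theorem, whose precise form is Proposition \ref{prop:main}.

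\begin{thm}[{\cite[Theorem 1.1]{WX}}]\label{thm:main}
If the Hamiltonian $G$-manifold $(M,\omega,\mu)$ satisfies {\bf (H1)}--{\bf (H3)} below, then the action filtration defines a function
\[
c:\big(VHF(M)\setminus\{0\}\big)\times\wt{\Ham}(\ov M)\to\mb R
\]
with the properties of spectrality, Lipschitz continuity, monotonicity, Hamiltonian invariance, shifting and weak normalization, and satisfying the triangle inequality.
\end{thm}

The difficulty is that the theorem is about $\ov M$, whereas vortices move in all of $M$. Wu and Xu deal with this axiom by axiom. Independence of the lift of a Hamiltonian is proved by an adiabatic argument, and continuity by a second argument with specially chosen admissible lifts. Isotopy invariance is deduced from spectrality, using that the spectrum has measure zero and is a homotopy invariant. Hamiltonian invariance uses lifts of diffeomorphisms to $M$. The triangle inequality rests on Entov's theorem on K-area \cite{Entov}, followed by an averaging over $G$.

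We replace these five arguments by one inequality. Let $\Sigma$ be a sphere with $k\le 2$ incoming ends and one outgoing end. Let $\ov K$ be a Hamiltonian connection on $\Sigma\times\ov M$ with curvature $R_{\ov K}$, given on the ends by Hamiltonians $\ov H^1,\dots,\ov H^k$ and $\ov H^\infty$. Then
\begin{equation}\label{eq:main}
c\big(a_1*\cdots*a_k,\ov H^\infty\big)\le\sum_{j=1}^k c\big(a_j,\ov H^j\big)+\int_\Sigma\max_{\ov M}R_{\ov K}.
\end{equation}
Here is the reason. If $K$ is any lift of $\ov K$ to $M$, the gain in action along a vortex is at most the integral of $R_K-|\mu|^2\nu$, where $\nu$ is the area form. We are free to enlarge $\nu$ on the support of the curvature. As we do so, the supremum of this integrand over $M$ decreases to the maximum of $R_K$ over $\mu^{-1}(0)$. Once \eqref{eq:main} is known, $M$ and $G$ play no further role: it remains to insert one linear interpolation and two flat connections, all on $\ov M$.

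The ingredients have a history. That a large area form pushes vortices towards $\mu^{-1}(0)$ is the principle behind the adiabatic limit \cite{CGS,GS}. The closest precedent for \eqref{eq:main} is its use in \cite[\S3.4.3]{WX} to compare two lifts of one Hamiltonian, through an a priori energy bound and the Cauchy--Schwarz inequality. Our contribution is to apply it pointwise, as in the penalty method of constrained optimization, and to arbitrary connections. In ordinary Floer theory, explicit connections on the pair of pants go back to Schwarz \cite{Schwarz}, and the use of a flat cylinder for isotopy invariance to Usher \cite{Usher2}; see also \cite{AAC}. Finiteness and spectrality are purely algebraic. For them we reproduce Usher's argument \cite{Usher1} in the case that we need.

From vortex Floer theory we take only the construction of the ring $VHF(M)$, which is needed to state the theorem. Every assertion about the filtration is proved here. The second part of \cite{WX} has a main theorem of its own, on the closed-open map to quasimap Floer homology. That result is independent of Theorem \ref{thm:main} and is not reproved here.

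\section{Vortex Floer Homology}\label{sec:vortex}

Our setting is that of \cite{Xu} and \cite{WX}, with $S^1=\mb R/\mb Z$.

\begin{itemize}
\item A compact connected Lie group $G$ acts on a connected symplectic manifold $(M,\omega)$ with equivariant moment map $\mu$. An invariant inner product identifies $\mf g^*$ with $\mf g$. We put $\omega(Y_P,\cdot)=dP$ and $\{P,Q\}=\omega(Y_P,Y_Q)$, so that $[Y_P,Y_Q]=-Y_{\{P,Q\}}$. An element $\xi\in\mf g$ acts by $\mc X_\xi=Y_{\langle\mu,\xi\rangle}$, and equivariance gives
\begin{equation}\label{eq:equivariance}
\{\langle\mu,\xi\rangle,\langle\mu,\xi'\rangle\}=\langle\mu,[\xi,\xi']\rangle .
\end{equation}

\item We assume throughout:

\noindent{\bf (H1)} $\omega$ vanishes on $\pi_2(M)$.

\noindent{\bf (H2)} $\mu$ is proper, $0$ is a regular value, and $G$ acts freely on $\mu^{-1}(0)$.

\noindent{\bf (H3)} There are an invariant proper function $\mf f\ge0$ and an invariant compatible almost complex structure $\mf J$ such that, outside a compact set, $d\mf f(\mf J\mc X_\mu)\ge0$ and $\nabla^2\mf f(v,v)+\nabla^2\mf f(\mf Jv,\mf Jv)\ge0$ for all tangent vectors $v$.

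\noindent The quotient $\ov M=\mu^{-1}(0)/G$ is a closed symplectic manifold. It is connected, because the fibres of a proper moment map are connected \cite{LMTW}.

\item Hamiltonians on $M$ are $G$-invariant and compactly supported, uniformly in any parameters. Almost complex structures are invariant, compatible, and equal to $\mf J$ outside a compact set.

\item An invariant function $P$ has a \emph{reduction} $\ov P$ on $\ov M$, and is called a \emph{lift} of $\ov P$. Reduction preserves Poisson brackets. A Hamiltonian $\ov H=(\ov H_t)_{t\in S^1}$ has flow $\phi^t_{\ov H}$ and defines $\wt\phi_{\ov H}\in\wt{\Ham}(\ov M)$. It is \emph{normalized} if each $\ov H_t$ has mean zero.

\item The ground ring $R$ is $\mb Z$ or $\mb Q$. The Novikov ring $\Lambda$ consists of the series $\sum_{w\in\mb R}n_wq^w$, $n_w\in R$, with finitely many nonzero terms above any given exponent. The largest exponent of $\kappa\in\Lambda$ is $\mf v_q(\kappa)$, and $\mf v_q(0)=-\infty$. For a subgroup $\Pi\subset\mb R$, the subring $\Lambda_\Pi$ consists of the series with exponents in $\Pi$.
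\end{itemize}

\subsection{The action functional and the chain complex}

The action of a loop $(x,\xi):S^1\to M\times\mf g$, with a capping disk $w$ for $x$, is
\[
\mc A_H(x,\xi,w)=-\int_{\mb D}w^*\omega+\int_{S^1}\big(\langle\mu(x),\xi\rangle-H_t(x)\big)\,dt .
\]
Its critical points satisfy $\mu(x)=0$ and $\dot x+\mc X_\xi(x)=Y_{H_t}(x)$, and its critical values form the set $\Spec H$. Gauge transformations and changes of capping shift the action by elements of the group $\Pi_0\subset\mb R$ of periods of the equivariant symplectic class on equivariant spherical classes.

If $\ov H$ is nondegenerate, there are finitely many critical points up to these operations. Choose representatives $\mf e_1,\dots,\mf e_n$. The chain group $VCF(H)$ is the free $\Lambda$-module on the $\mf e_i$, and a critical point $\mf x$ equivalent to $\mf e_i$ stands for $q^{\mc A_H(\mf x)-\mc A_H(\mf e_i)}\mf e_i$.

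A triple $D=(H,J,\lambda)$, with $\ov H$ nondegenerate, $J=(J_t)_{t\in S^1}$ and $\lambda>0$, is \emph{regular} if the bounded solutions of
\[
\partial_su+J_t\big(\partial_tu+\mc X_\Psi(u)-Y_{H_t}(u)\big)=0,\qquad \partial_s\Psi+\lambda^2\mu(u)=0
\]
are cut out transversely. Here \emph{bounded} means of finite energy and with relatively compact image. By \cite{Xu}, every nondegenerate $\ov H$ has a lift belonging to a regular triple, and for a regular triple the count of these solutions defines a differential $\delta$ on $VCF(H)$. Its matrix entries lie in $\Lambda_{\Pi_0}$.

\subsection{The vortex equation on surfaces with cylindrical ends}

For $k=0,1,2$, let $\Sigma$ be the plane, the cylinder or the pair of pants. It has $k$ incoming ends $(-\infty,0]\times S^1$, labelled $1,\dots,k$, and an outgoing end $[0,\infty)\times S^1$, labelled $\infty$. A \emph{Hamiltonian connection with ends $H^j$} is a one-form $K$ on $\Sigma$, with values in Hamiltonians, which equals $H^j_t\,dt$ far out on the $j$-th end. (The form called $\nabla$ in \cite{WX} is $-K$.) If $K=P\,ds+Q\,dt$ in local coordinates, its curvature is
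\begin{equation}\label{eq:curvature}
R_K=\big(\partial_tP-\partial_sQ+\{P,Q\}\big)\,ds\wedge dt .
\end{equation}
This two-form does not depend on the coordinates, and it vanishes outside a compact subset of $\Sigma$. The same definitions apply on $\ov M$, and the reduction of $R_K$ is $R_{\ov K}$. We compare two-forms on $\Sigma$ by means of the orientation.

Attach a regular triple $D^j=(H^j,J^j,\lambda^j)$ to each end. Choose a connection $K$ with ends $H^j$, an area form $\nu$ equal to $(\lambda^j)^2ds\wedge dt$ far out on the $j$-th end, and a family $(J_z)_{z\in\Sigma}$ converging exponentially to $J^j$ there. The vortex equation for $A\in\Omega^1(\Sigma,\mf g)$ and $u:\Sigma\to M$ is
\begin{equation}\label{eq:vortex}
\big(du+\mc X_A(u)-Y_K(u)\big)^{0,1}=0,\qquad F_A+\mu(u)\,\nu=0 .
\end{equation}
A bounded solution \emph{connects} critical points $\mf x_1,\dots,\mf x_k$ to $\mf x_\infty$, where $\mf x_j=(x_j,\xi_j,w_j)$, if $(u,A(\partial_t))$ converges to $(x_j,\xi_j)$ on the $j$-th end and $w_\infty$ is equivalent to the disk obtained by attaching $w_1,\dots,w_k$ to $u$.

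The next lemma is a form of the usual energy identity \cite[Proposition 2.2]{CGMS}. It is essential for us to keep the term containing $\mu$.

\begin{lemma}\label{lem:action}
If $(A,u)$ connects $\mf x_1,\dots,\mf x_k$ to $\mf x_\infty$, then
\[
\mc A_{H^\infty}(\mf x_\infty)-\sum_{j=1}^k\mc A_{H^j}(\mf x_j)\le\int_\Sigma\big(R_K(u)-|\mu(u)|^2\nu\big).
\]
\end{lemma}

\begin{proof}
In a holomorphic coordinate $s+it$ write $A=\Phi\,ds+\Psi\,dt$ and $K=P\,ds+Q\,dt$. Put $f=\langle\mu,\Phi\rangle-P$ and $h=\langle\mu,\Psi\rangle-Q$, which are functions on $M$ depending on $(s,t)$. The one-form $\alpha=\langle\mu(u),A\rangle-K(u)=f(u)\,ds+h(u)\,dt$ is globally defined. The first equation in \eqref{eq:vortex} says that $\partial_tu+Y_h=J(\partial_su+Y_f)$. Hence
\begin{align*}
0&\le\omega(\partial_su+Y_f,\partial_tu+Y_h)\\
&=\omega(\partial_su,\partial_tu)+df(\partial_tu)-dh(\partial_su)+\{f,h\}(u)\\
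&=(u^*\omega-d\alpha)(\partial_s,\partial_t)+\big(\partial_sh-\partial_tf+\{f,h\}\big)(u).
\end{align*}
Since $P$ and $Q$ Poisson commute with the components of $\mu$, \eqref{eq:equivariance} gives
\[
\big(\partial_sh-\partial_tf+\{f,h\}\big)\,ds\wedge dt=\langle\mu,F_A\rangle+R_K .
\]
By the second equation in \eqref{eq:vortex}, it follows that $d\alpha-u^*\omega\le R_K(u)-|\mu(u)|^2\nu$. By Stokes' theorem and the condition on the cappings, the integral of $d\alpha-u^*\omega$ is the stated difference of actions.
\end{proof}

\subsection{Continuation maps and ring structure}\label{ss:ring}

For any $K$ and $\nu$ as above and generic $(J_z)$, the signed count of isolated gauge classes of connecting solutions is a $\Lambda$-linear chain map
\begin{equation}\label{eq:operation}
\mc F:VCF(H^1)\otimes\cdots\otimes VCF(H^k)\to VCF(H^\infty),
\end{equation}
with matrix entries in $\Lambda_{\Pi_0}$. The pairs $(K,\nu)$ with given ends form a convex set, and by the usual cobordism argument the induced map on homology does not depend on $(K,\nu,J_z)$.

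These maps define the objects in Theorem \ref{thm:main}. For $k=1$ they are the continuation isomorphisms, which identify the homologies of all regular triples with one module $VHF(M)$. For $k=2$ they give the product $*$, and for $k=0$ its identity element $\mathbf 1$. In each case, then, $\mc F$ induces $a_1\otimes\cdots\otimes a_k\mapsto a_1*\cdots*a_k$, the empty product being $\mathbf 1$. We refer to \cite{CGMS,Xu} for the analysis and to \cite[\S\S2.6--2.7]{WX} for these definitions, in which the filtration plays no part.

\section{The spectral invariants}

\subsection{The filtration and the spectral numbers}

The \emph{level} of a chain is
\[
\ell\Big(\sum_i\kappa_i\mf e_i\Big)=\max_i\big(\mf v_q(\kappa_i)+\mc A_H(\mf e_i)\big).
\]
For a regular triple $D$ and $a\in VHF(M)$, put
\[
c(a,D)=\inf\big\{\ell(X)\mid X\in VCF(H)\text{ is a cycle representing }a\big\},
\]
so that $c(0,D)=-\infty$. Given a subgroup $\Pi\supset\Pi_0$ of $\mb R$, we say that $a$ is \emph{defined over $\Pi$} if it has a representative with all $\kappa_i\in\Lambda_\Pi$. Continuation maps preserve this condition, and every class is defined over some countable $\Pi$.

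The following is the precise form of Theorem \ref{thm:main}. Its items are numbered as in \cite[Proposition 3.6]{WX}.

\begin{prop}\label{prop:main}
Let $a\in VHF(M)$ be nonzero and let $D=(H,J,\lambda)$ be a regular triple.
\begin{enumerate}
\item {\bf (Finiteness and spectrality)} The infimum $c(a,D)$ is finite and attained. If $a$ is defined over $\Pi$, it lies in $\Spec H+\Pi$. For $\Pi=\Pi_0$ this set is $\Spec H$.

\item {\bf (Independence of $J$ and $\lambda$)} $c(a,D)$ depends only on $a$ and $H$.

\item {\bf (Independence of the lifting)} It depends only on $a$ and $\ov H$. We write it as $c(a,\ov H)$.

\item {\bf (Lipschitz continuity)} The function $c(a,\cdot)$ extends to all Hamiltonians on $\ov M$, and
\[
\int_{S^1}\min_{\ov M}\big(\ov H'_t-\ov H_t\big)\,dt\le c(a,\ov H)-c(a,\ov H')\le\int_{S^1}\max_{\ov M}\big(\ov H'_t-\ov H_t\big)\,dt .
\]
In particular $c(a,\ov H+C)=c(a,\ov H)-C$ for $C\in\mb R$.

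\item {\bf (Monotonicity)} $\ov H\le\ov H'$ implies $c(a,\ov H)\ge c(a,\ov H')$.

\item {\bf (Isotopy invariance)} For normalized $\ov H$, the number $c(a,\ov H)$ depends only on $a$ and $\wt\phi=\wt\phi_{\ov H}$. We write it as $c(a,\wt\phi)$.

\item {\bf (Hamiltonian invariance)} $c(a,\psi\wt\phi\psi^{-1})=c(a,\wt\phi)$ for all $\psi\in\Ham(\ov M)$.

\item {\bf (Shifting property)} $c(\kappa a,\wt\phi)\le c(a,\wt\phi)+\mf v_q(\kappa)$ for $\kappa\in\Lambda$. Equality holds if $\kappa$ is invertible, hence for all $\kappa\ne0$ when $R=\mb Q$.

\item {\bf (Triangle inequality)} $c(a_1*a_2,\wt\phi_1\wt\phi_2)\le c(a_1,\wt\phi_1)+c(a_2,\wt\phi_2)$ for all classes $a_1,a_2$.

\item {\bf (Weak normalization)} $c(a,0)$ is a real number determined by $a$. Moreover, $c(\mathbf 1,0)=0$ if $\mathbf 1\neq0$.
\end{enumerate}
\end{prop}

\begin{rem}
The last assertion of (10) is not in \cite{WX}, where normalization is left open. The statement also corrects the wording of \cite{WX} in three places, each time by necessity.
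\begin{itemize}
\item The sign of $C$, printed there as $+$, is dictated by the inequalities in (4).
\item Spectrality must take the exponents of $a$ into account, since $\Spec H$ is countable whereas $c(q^wa,D)=c(a,D)+w$ for every real $w$.
\item The proof of (8) in \cite{WX} uses $\kappa^{-1}$. Over $\mb Z$, equality fails if $a$ is a torsion class and $\kappa$ is its order.
\end{itemize}
\end{rem}

\subsection{The curvature inequality}

\begin{lemma}\label{lem:key}
Let $\ov K$ be a Hamiltonian connection on $\Sigma\times\ov M$ with ends $\ov H^j$, and let $D^j=(H^j,J^j,\lambda^j)$ be any regular triples such that $H^j$ lifts $\ov H^j$. Then
\[
c(a_1*\cdots*a_k,D^\infty)\le\sum_{j=1}^kc(a_j,D^j)+\int_\Sigma\max_{\ov M}R_{\ov K}.
\]
\end{lemma}

\begin{proof}
An invariant tubular neighbourhood of $\mu^{-1}(0)$ and an invariant cut-off function give a linear operator $E$ which lifts functions from $\ov M$ to $M$. Then
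\[
K=E\ov K+\sum_j\rho_j(s)\big(H^j_t-E\ov H^j_t\big)\,dt
\]
is a lift of $\ov K$ with ends $H^j$, if $\rho_j$ is supported in the $j$-th end and equals $1$ far out.

Fix an area form $\nu_0$ with the prescribed ends, and write $R_K=r\nu_0$. The function $r$ on $\Sigma\times M$ is bounded, and it vanishes outside $S\times M$ for some compact $S\subset\Sigma$. The continuous function $m(z)=\max_{\mu^{-1}(0)}r(z,\cdot)$ satisfies $m\nu_0=\max_{\ov M}R_{\ov K}$.

Let $\epsilon>0$. The closed subset of $S\times M$ on which $r\ge m+\epsilon$ does not meet $S\times\mu^{-1}(0)$. Since $\mu$ is proper, $|\mu|$ has a positive lower bound on this subset. So for a sufficiently large constant $N$,
\begin{equation}\label{eq:penalty}
r(z,x)-N|\mu(x)|^2\le m(z)+\epsilon\qquad\text{for all }(z,x)\in S\times M .
\end{equation}

Define the map $\mc F$ of \eqref{eq:operation} using $K$ and an area form $\nu$ which is at least $N\nu_0$ on $S$ and equals $\nu_0$ outside a larger compact set. By Lemma \ref{lem:action} and \eqref{eq:penalty}, every solution counted by $\mc F$ satisfies
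\[
\mc A_{H^\infty}(\mf x_\infty)-\sum_{j=1}^k\mc A_{H^j}(\mf x_j)\le C_\epsilon:=\int_\Sigma m\,\nu_0+\epsilon\int_S\nu_0 .
\]
By linearity, $\ell(\mc F(X_1\otimes\cdots\otimes X_k))\le\sum_j\ell(X_j)+C_\epsilon$ for all chains $X_j$. Take the infimum over cycles $X_j$ representing $a_j$, and let $\epsilon\to0$; neither $S$ nor $\nu_0$ depends on $\epsilon$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

\subsubsection{Finiteness, spectrality and shifting}

We follow the division argument of \cite[\S2]{Usher1}. In the basis $q^{-\mc A_H(\mf e_i)}\mf e_i$, a chain is a series in $q$ with coefficients in $R^n$, and its level is its largest exponent. The leading coefficients of boundaries form, together with $0$, a submodule $I\subset R^n$, because a nonzero boundary can be shifted to level $0$. Since $R$ is Noetherian, there are boundaries $B_1,\dots,B_p$ of level $0$ whose leading coefficients generate $I$.

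Let $X$ represent $a$. If its leading coefficient lies in $I$, lower its level by subtracting an $R$-linear combination of the $q^{\ell(X)}B_i$, and repeat. Every exponent that occurs is the sum of an exponent of the original cycle and finitely many negative exponents of the $B_i$. Only finitely many such sums lie above any given number. So if the process never stopped, the levels would tend to $-\infty$, and $X$ would be a $\Lambda$-linear combination of the $B_i$, contrary to $a\neq0$. We therefore reach a representative whose leading coefficient is not in $I$. Adding a boundary cannot lower its level, so $c(a,D)$ is finite and attained.

Now return to the basis $\mf e_i$. Suppose that $X$ has coordinates in $\Lambda_\Pi$, and let $X+\delta Z$ have minimal level. Let $\pi$ delete from each coordinate the terms with exponent outside $\Pi$. It fixes $X$, commutes with $\delta$, and does not raise levels. So $\pi(X+\delta Z)=X+\delta\pi Z$ is also a representative of minimal level, and its level lies in $\Spec H+\Pi$. This proves (1).

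Since $\ell(\kappa X)=\ell(X)+\mf v_q(\kappa)$, we have $c(\kappa a,D)\le c(a,D)+\mf v_q(\kappa)$. For invertible $\kappa$, the same inequality for $\kappa^{-1}$ gives equality. Thus (8) will follow from the continuity proved next.

\subsubsection{Independence of choices, continuity and monotonicity}

Let $D$ and $D'$ be regular triples. On the cylinder take
\begin{equation}\label{eq:linear}
\ov K=\big((1-\rho(s))\ov H'_t+\rho(s)\ov H_t\big)\,dt,
\end{equation}
where $\rho$ is nondecreasing, equal to $0$ for $s\ll0$ and to $1$ for $s\gg0$. Its curvature is $\rho'(s)(\ov H'_t-\ov H_t)\,ds\wedge dt$, so Lemma \ref{lem:key} gives
\[
c(a,D)-c(a,D')\le\int_{S^1}\max_{\ov M}\big(\ov H'_t-\ov H_t\big)\,dt .
\]
Exchanging $D$ and $D'$ gives the other inequality in (4). The case $\ov H=\ov H'$ proves (2) and (3). Nondegenerate Hamiltonians are $C^0$-dense, so $c(a,\cdot)$ extends uniquely to a real-valued function satisfying (4). This implies (5) and the first assertion of (10).

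It also follows that \eqref{eq:main} holds for arbitrary ends. Indeed, far out on each end we may append an interpolation \eqref{eq:linear} with a nondegenerate Hamiltonian at $C^0$-distance at most $\epsilon$. This changes each spectral number by at most $\epsilon$ and the curvature integral by at most $(k+1)\epsilon$. Now apply Lemma \ref{lem:key} and let $\epsilon\to0$.

\subsubsection{Isotopy invariance and Hamiltonian invariance}

Let $\ov H$ and $\ov H'$ be normalized, and suppose that $\wt\phi_{\ov H'}=\psi\wt\phi_{\ov H}\psi^{-1}$ with $\psi\in\Ham(\ov M)$. Then
\[
g_t=\phi^t_{\ov H'}\circ\psi\circ(\phi^t_{\ov H})^{-1}
\]
is $1$-periodic in $t$, and the loop $g_t\psi^{-1}$ is contractible. As $\Ham(\ov M)$ is connected, there is a smooth map $g:\mb R\times S^1\to\Ham(\ov M)$ equal to the identity for $s\ll0$ and to $g_t$ for $s\gg0$.

Put $\gamma(s,t)=g(s,t)\circ\phi^t_{\ov H}$ for $(s,t)\in\mb R^2$. Smooth paths in $\Ham(\ov M)$ are generated by Hamiltonians \cite{Banyaga}, so there are unique functions $P_{s,t}$ and $Q_{s,t}$ of mean zero such that
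\[
\partial_s\gamma=Y_P\circ\gamma,\qquad\partial_t\gamma=Y_Q\circ\gamma .
\]
They are $1$-periodic in $t$, because $\gamma(s,t+1)=\gamma(s,t)\circ\phi^1_{\ov H}$. Hence $\ov K=P\,ds+Q\,dt$ is a connection on the cylinder, with incoming end $\ov H$ and outgoing end $\ov H'$.

This connection is flat. The vector fields $\partial_s+Y_P$ and $\partial_t+Y_Q$ commute, being the images of $\partial_s$ and $\partial_t$ under the diffeomorphism $(s,t,x)\mapsto(s,t,\gamma(s,t)x)$. Their bracket is $-Y_r$, where $r=\partial_tP-\partial_sQ+\{P,Q\}$. So $r(s,t,\cdot)$ is constant on $\ov M$, and it vanishes because its mean is zero.

Now \eqref{eq:main} gives $c(a,\ov H')\le c(a,\ov H)$, and equality holds by symmetry. The case $\psi={\rm id}$ is (6), and the general case is (7).

\subsubsection{Triangle inequality}

For $j=1,2$, generate $\wt\phi_j$ by a normalized Hamiltonian $\ov H^j$. After reparametrizing time, we may assume that $\ov H^j_t=0$ for $t$ near $0\in S^1$.

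In the pair of pants choose two disjoint properly embedded arcs, the $j$-th running from the $j$-th incoming end to the outgoing end, with $t$ constant along them far out on the ends. Thicken them to disjoint bands $W_j\cong\mb R\times[0,1]$, with second coordinate $\theta$. We arrange that, far out on either of its ends, $W_j$ is given by $t\in[t_0,t_1]\subset(0,1)$ and $\theta=(t-t_0)/(t_1-t_0)$. Define
\[
\ov K=\ov H^j_\theta\,d\theta\quad\text{on }W_j,\qquad\ov K=0\quad\text{outside }W_1\cup W_2 .
\]
This connection is smooth. It is flat, by \eqref{eq:curvature} in the coordinates of the bands.

Its $j$-th incoming end is a time reparametrization of $\ov H^j$, and so generates $\wt\phi_j$. Its outgoing end runs through the two isotopies in succession, and so generates $\wt\phi_1\wt\phi_2$ or the conjugate element $\wt\phi_2\wt\phi_1$. All three ends are normalized. Therefore \eqref{eq:main}, (6) and (7) give (9).

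\subsubsection{Normalization of the identity}

The connection $\ov K=0$ on the plane gives $c(\mathbf 1,0)\le0$ in \eqref{eq:main}. Since $\mathbf 1*\mathbf 1=\mathbf 1$, item (9) gives $c(\mathbf 1,0)\le2c(\mathbf 1,0)$. If $\mathbf 1\neq0$, this number is finite, and hence it is zero. This completes the proof of Proposition \ref{prop:main} and of Theorem \ref{thm:main}.\qed

\begin{thebibliography}{99}

\bibitem{AAC} H. Alizadeh, M. S. Atallah and D. Cant, \emph{Lagrangian intersections and the spectral norm in convex-at-infinity symplectic manifolds}, Math. Z. \textbf{310} (2025); arXiv:2312.14752.

\bibitem{BX} S. Bai and G. Xu, \emph{Franks' dichotomy for toric manifolds, Hofer--Zehnder conjecture, and gauged linear sigma model}, arXiv:2309.07991.

\bibitem{Banyaga} A. Banyaga, \emph{Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique}, Comment. Math. Helv. \textbf{53} (1978), 174--227.

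\bibitem{CGMS} K. Cieliebak, A. R. Gaio, I. Mundet i Riera and D. Salamon, \emph{The symplectic vortex equations and invariants of Hamiltonian group actions}, J. Symplectic Geom. \textbf{1} (2002), 543--645.

\bibitem{CGS} K. Cieliebak, A. R. Gaio and D. Salamon, \emph{$J$-holomorphic curves, moment maps, and invariants of Hamiltonian group actions}, Int. Math. Res. Not. (2000), no.~16, 831--882.

\bibitem{Entov} M. Entov, \emph{K-area, Hofer metric and geometry of conjugacy classes in Lie groups}, Invent. Math. \textbf{146} (2001), 93--141.

\bibitem{EP} M. Entov and L. Polterovich, \emph{Quasi-states and symplectic intersections}, Comment. Math. Helv. \textbf{81} (2006), 75--99.

\bibitem{GS} A. R. Gaio and D. Salamon, \emph{Gromov--Witten invariants of symplectic quotients and adiabatic limits}, J. Symplectic Geom. \textbf{3} (2005), 55--159.

\bibitem{LMTW} E. Lerman, E. Meinrenken, S. Tolman and C. Woodward, \emph{Non-abelian convexity by symplectic cuts}, Topology \textbf{37} (1998), 245--259.

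\bibitem{Oh} Y.-G. Oh, \emph{Construction of spectral invariants of Hamiltonian paths on closed symplectic manifolds}, The breadth of symplectic and Poisson geometry, Progr. Math. 232, Birkh\"auser, 2005, 525--570.

\bibitem{Schwarz} M. Schwarz, \emph{On the action spectrum for closed symplectically aspherical manifolds}, Pacific J. Math. \textbf{193} (2000), 419--461.

\bibitem{Usher1} M. Usher, \emph{Spectral numbers in Floer theories}, Compos. Math. \textbf{144} (2008), 1581--1592.

\bibitem{Usher2} M. Usher, \emph{Boundary depth in Floer theory and its applications to Hamiltonian dynamics and coisotropic submanifolds}, Israel J. Math. \textbf{184} (2011), 1--57.

\bibitem{Viterbo} C. Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. \textbf{292} (1992), 685--710.

\bibitem{WX} W. Wu and G. Xu, \emph{Gauged Floer homology and spectral invariants}, arXiv:1506.03349. Numbering refers to the version of June 2015.

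\bibitem{Xu} G. Xu, \emph{Gauged Hamiltonian Floer homology I: definition of the Floer homology groups}, Trans. Amer. Math. Soc. \textbf{368} (2016), 2967--3015; arXiv:1312.6923.

\end{thebibliography}

\end{document}
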